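\documentclass[12pt,twoside,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.9in,textheight=9.6in,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Blaschke-Santal\'o Inequalities for Capacities and Quermassintegrals]
{Blaschke-Santal\'o Inequalities for Variational Capacities and Quermassintegrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is a universal constant $c>0$ such that every convex body in $\R^n$ has a
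position in which its $L_p$-variational capacities, $1\le p\le cn$, and its
intrinsic volumes of order $k\ge(1-c)n$ are at most those of the ball with the
same polar volume. These sharp inequalities strengthen the Blaschke-Santal\'o
inequality. They prove Lutwak's conjectured inequality between the affine
quermassintegrals of orders $1$ and $k$ for $k\ge(1-c)n$. We also prove the
conjecture in every dimension for $k=n-2$ and for $k=n-1$, which is the case of
the integral affine surface area.
\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^n$, $n\ge2$, with unit ball $B^n$, unit sphere $\Sph^{n-1}$ and
volume $V$, and we put $\omega_n=V(B^n)$. Convex bodies are compact, convex and
of full dimension, and $\mathcal K_o^n$ is the class of those for which the
origin is an interior point. For $K\in\mathcal K_o^n$, we write $h_K$ for the
support function, $r_K$ for the Minkowski functional, and $K^\circ$ for the
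polar body, so that $r_{K^\circ}=h_K$.

Every convex body $K$ has exactly one interior point $z$, its Santal\'o point,
for which $K^*=(K-z)^\circ$ has its centroid at the origin. This point
minimizes the polar volume. The number
\[
R(K)=\bigl(\omega_n/V(K^*)\bigr)^{1/n}
\]
is the radius of the ball with the same polar volume as $K$. It is invariant
under volume-preserving affine maps, and the Blaschke-Santal\'o inequality
states that $V(K)\le\omega_nR(K)^n$.

For $1\le p<n$, the $L_p$-variational capacity of $K$ is
\[
C_p(K)=\inf\Bigl\{\int_{\R^n}|\nabla f|^p\,dx:\
f\in C_c^\infty(\R^n),\ f\ge1\text{ on }K\Bigr\}.
\]
Let $dE$ be the invariant probability measure on the Grassmannian $G_{n,k}$,
let $K|E$ be the orthogonal projection of $K$ onto $E$, and let $V_k$ be
$k$-dimensional volume. The normalized quermassintegrals (intrinsic volumes)
and Lutwak's normalized affine quermassintegrals are
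\[
w_k(K)=\int_{G_{n,k}}\frac{V_k(K|E)}{\omega_k}\,dE,
\qquad
I_k(K)=\Bigl(\int_{G_{n,k}}
\Bigl(\frac{V_k(K|E)}{\omega_k}\Bigr)^{-n}dE\Bigr)^{-\frac1{nk}}.
\]
Each $I_k$ is invariant under volume-preserving affine maps \cite{Grinberg}.
The surface area of $K$ is $S(K)=C_1(K)=n\omega_nw_{n-1}(K)$, and its integral
affine surface area is $\Phi_1(K)=n\omega_nI_{n-1}(K)^{n-1}$.

Sharp lower bounds for all these functionals in terms of volume are known. For
$C_p$ this is the isocapacitary inequality \cite{Mazya}, for $\Phi_1$ it is the
Petty projection inequality (see \cite{Schneider}), and for $I_k$ it is the
theorem $I_k\ge I_n$ of Milman-Yehudayoff \cite{MY}. Much less is known about
comparisons with other affine invariants. Ludwig-Xiao-Zhang \cite{LXZ} asked
whether the $L_p$-integral affine surface area is a lower bound for $C_p$, with
the constant given by the ball. Feng-Zhang \cite{FZ} showed that it is not, for
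any $1<p<n$. In the opposite direction, Ball's reverse isoperimetric inequality
\cite{Ball} bounds $C_1$ by volume in a suitable position, and its extremal
body is the simplex. V.~Milman's reverse Brunn-Minkowski inequality
\cite{Milman} bounds $V(K+tB^n)$ in a suitable position, at the cost of a
factor $C^n$.

For the affine quermassintegrals, the comparison problem is an
Aleksandrov-Fenchel type conjecture that goes back to Lutwak \cite{Lutwak}.

\noindent\textbf{Question.}\ \textit{Does every convex body in $\R^n$ satisfy}
\begin{equation}\label{eq:Lutwak}
I_k(K)\le I_m(K)\ \ \textit{for }1\le m<k\le n\,?
\end{equation}

Chen-Li-Xi-Xu \cite{CLXX} proved \eqref{eq:Lutwak} for $n=3$ and disproved it
when $k<n$ and $n>(m+2)(k+2)-2$. For $m=1$, it thus fails when $k<(n-4)/3$.

Our main result shows that the polar volume is a sharp upper bound for
capacities and quermassintegrals, with the ball as the extremal body. We say
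that $K$ is in \emph{polar isotropic position} if its Santal\'o point is the
origin and $\int_{K^\circ}y\otimes y\,dy$ is a multiple of the identity. Every
convex body can be put in this position by a volume-preserving affine map.

\begin{theorem}\label{thm:main}
There is a universal constant $c\in(0,1)$ with the following properties. Let
$K\subset\R^n$ be a convex body in polar isotropic position, and let $R=R(K)$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item For $0\le t\le cR$,
\[
V(K+tB^n)\le\omega_n(R+t)^n.
\]
\item For integers $(1-c)n\le k\le n$ and real numbers $1\le p\le cn$,
\[
w_k(K)\le R^k\qquad\text{and}\qquad C_p(K)\le C_p(B^n)R^{n-p}.
\]
\item For all integers $k$ with $2\le k\le n$ and $n-k\le\max\{2,cn\}$,
\[
I_k(K)\le I_1(K).
\]
\end{enumerate}
In each of these inequalities, equality holds if and only if $K$ is a ball.
\end{theorem}

Part (iii) is affine invariant, so it holds for every convex body, with
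equality exactly for ellipsoids. It answers the Question for $m=1$ in a range
of $k$ that is optimal up to the value of $c$. Part (ii) places the capacity
between the two sides of the Blaschke-Santal\'o inequality: for every convex
body and $1\le p\le cn$,
\[
\frac{V(K)}{\omega_n}
\le\inf_{T\in SL(n)}\Bigl(\frac{C_p(TK)}{C_p(B^n)}\Bigr)^{\frac n{n-p}}
\le\frac{\omega_n}{V(K^*)}.
\]
For origin-symmetric $K$ and every $n\ge3$, part (iii) gives the same chain
with $(\Phi_1(K)/n\omega_n)^{n/(n-1)}$ in the middle.

Our constant $c$ is small and not explicit, so in low dimensions part (ii)
reduces to the Blaschke-Santal\'o inequality. We use the recent solution of the
Kannan-Lov\'asz-Simonovits conjecture \cite{BKL}. With Klartag's earlier
logarithmic bound \cite{Klartag} instead, the same proof gives
Theorem~\ref{thm:main} with $c/\log n$ in place of $c$.

The main tool is an improvement, for isotropic log-concave measures, of Fathi's
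symmetrized Talagrand inequality \cite{Fathi}. The coupling by time reversal in
its proof is due to Courtade-Fathi-Mikulincer \cite{CFM}. The use of a
Poincar\'e inequality along the F\"ollmer process follows Eldan-Mikulincer
\cite{EM} and Mikulincer \cite{Mikulincer}, who obtained such an improvement
when one of the two measures is Gaussian. The cases $n-k=1,2$ of part (iii)
rest on a moment inequality conjectured by Ball and proved by
B\"or\"oczky-Patsalos-Saroglou \cite{BPS}.

\textit{Organization of the paper.}
Section~\ref{sec:prelim} states the known results that we use.
Section~\ref{sec:i} proves the transport inequality and deduces part (i).
Section~\ref{sec:ii} passes from the Steiner polynomial to its individual
coefficients, and from these to capacities. Section~\ref{sec:iii} treats the
affine quermassintegrals. The appendix shows that the restriction on $k$ in
part (ii) cannot be removed.

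\section{Preliminaries}\label{sec:prelim}

The geometric facts below can be found in \cite{Schneider}. We write
$\avg{\cdot}$ for the average over the unit sphere. With $w_0=1$, the Steiner
formulas read
\begin{equation}\label{eq:Steiner}
w_n(aK+tB^n)=\sum_{k=0}^n\binom nkw_k(K)a^kt^{n-k},\qquad
\frac{S(K+tB^n)}{n\omega_n}=\sum_{k=0}^{n-1}\binom{n-1}kw_k(K)t^{n-1-k}.
\end{equation}
By the Aleksandrov-Fenchel inequality, $k\mapsto\log w_k(K)$ is concave.
Moreover,
\begin{equation}\label{eq:w12}
w_1(K)=\avg{h_K},\qquad
w_2(K)=\avg{h_K^2}-\frac{\avg{|\nabla_{\Sph}h_K|^2}}{n-1},\qquad
w_n(K)=\avg{r_K^{-n}}.
\end{equation}

Norms of matrices are Hilbert-Schmidt norms. For a random vector or matrix $A$,
put $\|A\|^2=\E|A|^2$ and $\Var A=\|A-\E A\|^2$. A random vector is isotropic
if it has mean zero and covariance $I$. By \cite[Theorem~1.1]{BKL}, there is a
universal constant $\kappa$ such that
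\begin{equation}\label{eq:KLS}
\Var g(Z)\le\kappa\,\E|\nabla g(Z)|^2
\end{equation}
for every isotropic log-concave random vector $Z$ and every smooth $g$. By the
slicing theorem of Klartag-Lehec \cite{KL}, there is a universal constant
$\ell_0\ge1$ with the following property. If $V(L)=\omega_n$ and the uniform
distribution on the convex body $L$ has covariance $\ell^2I/(n+2)$, then
$\ell\le\ell_0$.

Let $H(X)\ge0$ be the relative entropy of $X$ with respect to the standard
Gaussian measure. For $Q\in\mathcal K_o^n$, let $X_Q$ have the log-concave
density $(2\pi)^{-n/2}w_n(Q)^{-1}e^{-r_Q^2/2}$. Integration in polar
coordinates shows that $\E X_Q$ is a multiple of the centroid of $Q$, and that
\begin{gather}
\E\,r_Q(X_Q)^2=n,\qquad
\E\,X_Q\otimes X_Q=\frac{n+2}{V(Q)}\int_Qx\otimes x\,dx,\label{eq:moments}\\
H(X_Q)=\frac12\E|X_Q|^2-\frac n2-\log w_n(Q).\label{eq:entropy}
\end{gather}

We recall the F\"ollmer process; see \cite{Lehec13,EM}. Let $(B_t)_{0\le t\le1}$
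be a Brownian motion in $\R^n$ with natural filtration $(\mathcal F_t)$. Let
$f$ be the density of $X_Q$ with respect to the Gaussian measure, and put
$b_t(z)=\nabla\log\E f(z+B_{1-t})$. Since $X_Q$ has Gaussian tails, $b$ is
smooth on $[0,1)\times\R^n$. The equation
\[
dZ_t=v_t\,dt+dB_t,\qquad v_t=b_t(Z_t),\qquad Z_0=0,
\]
has a strong solution with the following properties.
\begin{enumerate}
\item[(F1)] The endpoint $Y=Z_1$ has the law of $X_Q$, and
$2H(Y)=\int_0^1\|v_t\|^2\,dt$.
\item[(F2)] The process $Z$ is Markov, and $(Y,Z_t)$ has the law of
$(Y,tY+\sqrt{t(1-t)}\,G)$, where $G$ is a standard Gaussian vector independent
of $Y$.
\item[(F3)] For $t<1$, we have $(1-t)v_t=\E[Y|\mathcal F_t]-Z_t$ and
$dv_t=A_t\,dB_t$, where
\[
A_t=\nabla b_t(Z_t)=\frac{\Cov(Y|\mathcal F_t)}{(1-t)^2}-\frac I{1-t}.
\]
\end{enumerate}
By (F2), the conditional density of $Y$ given $\mathcal F_t$ is a log-concave
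function times $e^{-t|y|^2/(2(1-t))}$. Hence the Brascamp-Lieb variance
inequality gives
\begin{equation}\label{eq:BL}
\Cov(Y|\mathcal F_t)\le\frac{1-t}{t}\,I.
\end{equation}

Finally, we need Lehec's functional Santal\'o inequality \cite{Lehec09}. For
every integrable $f\ge0$ on $\R^d$ there is a point $z$ with the following
property. If $g,\rho\ge0$ are measurable and
$f(z+y)g(x)\le\rho(x\cdot y)^2$ whenever $x\cdot y\ge0$, then
\begin{equation}\label{eq:Lehec}
\int_{\R^d}f\int_{\R^d}g\le\Bigl(\int_{\R^d}\rho(|x|^2)\,dx\Bigr)^2.
\end{equation}

\section{Proof of (\textnormal{i}) in Theorem \ref{thm:main}}\label{sec:i}

Fix $Q,L\in\mathcal K_o^n$ such that $X_L$ is isotropic. Let $Z_t$, $v_t$,
$A_t$ and $Y=Z_1$ belong to the F\"ollmer process of $X_L$ driven by $B$. Let
$X$ be the endpoint of the F\"ollmer process of $X_Q$ driven by the reversed
Brownian motion $B_1-B_{1-t}$. Denote by $\mathcal G_r$ the $\sigma$-field
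generated by the increments of $B$ on $[r,1]$. It is independent of
$\mathcal F_r$. Then
\[
Y=B_1+M,\quad M=\int_0^1v_t\,dt,\qquad
X=B_1+N,\quad N=\int_0^1U_r\,dr,
\]
where $U_r$ is $\mathcal G_r$-measurable and $\int_0^1\|U_r\|^2\,dr=2H(X)$. Put
\[
\Pi_r=Y-\E[Y|\mathcal F_r]-\E[Y|\mathcal G_r],\qquad
\mathcal D=\int_0^1\frac{\|\Pi_r\|^2}{(1-r)^2}\,dr.
\]
The first lemma identifies $\mathcal D$ as a remainder in the symmetrized
Talagrand inequality. Note that $\mathcal D$ does not depend on $X$.

\begin{lemma}\label{lem:remainder}
We have $\|X-Y\|^2\le2H(X)+2H(Y)-\mathcal D$.
\end{lemma}

\begin{proof}
The operators $P_r=\E[\,\cdot\,|\mathcal G_r]$ form a decreasing family of
orthogonal projections on the space of square integrable random vectors. Hence
$\mathsf T=\int_0^1P_r\,dr$ satisfies $0\le\mathsf T\le1$, and $P_r$ is its
spectral projection for $[r,1]$ for almost every $r$. Let $\nu$ be the spectral
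measure of $\mathsf T$ at $M$. Since $(1-x)^{-1}=1+\int_0^x(1-r)^{-2}\,dr$,
\begin{equation}\label{eq:J}
J:=\int\frac{d\nu(x)}{1-x}=\|M\|^2+\int_0^1\frac{\|P_rM\|^2}{(1-r)^2}\,dr.
\end{equation}

Since $v_0=\E Y=0$, property (F3) gives $M=\int_0^1(1-t)A_t\,dB_t$. With
$M_r=\E[M|\mathcal F_r]$, we thus have
$\|M-M_r\|^2=\int_r^1(1-t)^2\|A_t\|^2\,dt$. By (F1) and Fubini's theorem,
\begin{equation}\label{eq:2H}
2H(Y)=\int_0^1(1-t)\|A_t\|^2\,dt
=\|M\|^2+\int_0^1\frac{\|M-M_r\|^2}{(1-r)^2}\,dr.
\end{equation}
The vector $M_r$ is centered and independent of $\mathcal G_r$, so
$P_rM=P_r(M-M_r)$. Therefore
\[
\|M-M_r\|^2-\|P_rM\|^2=\|M-M_r-P_rM\|^2=\|\Pi_r\|^2,
\]
where the last step uses $B_1=\E[B_1|\mathcal F_r]+P_rB_1$. Comparing
\eqref{eq:J} with \eqref{eq:2H}, we get $J=2H(Y)-\mathcal D$.

Let $W=Y-X=M-N$ and $\theta=\E\,W\cdot\mathsf TW=\int_0^1\|P_rW\|^2\,dr$. The
Cauchy-Schwarz inequality gives
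\[
|\E\,W\cdot M|\le\sqrt{\|W\|^2-\theta}\,\sqrt J,\qquad
|\E\,W\cdot N|=\Bigl|\int_0^1\E\,P_rW\cdot U_r\,dr\Bigr|
\le\sqrt\theta\,\sqrt{2H(X)}.
\]
Adding these bounds, we obtain $\|W\|^2\le\|W\|\sqrt{J+2H(X)}$, which is the
claim.
\end{proof}

We next show that the remainder controls a fixed fraction of the entropy.

\begin{lemma}\label{lem:fraction}
We have $\mathcal D\ge2\eta H(Y)$, where $\eta=1/(8(\kappa+1))$.
\end{lemma}

\begin{proof}
If $\E\,\xi\otimes\xi\le a^2I$, then Bessel's inequality gives
$|\E\,\xi\otimes\delta|\le a\|\delta\|$ for every random vector $\delta$. If
also $\E\,\zeta\otimes\zeta\le a^2I$, then writing
$\xi\otimes\xi-\zeta\otimes\zeta=\xi\otimes(\xi-\zeta)+(\xi-\zeta)\otimes\zeta$
yields
\begin{equation}\label{eq:cov}
|\E\,\xi\otimes\xi-\E\,\zeta\otimes\zeta|^2\le4a^2\|\xi-\zeta\|^2.
\end{equation}
We apply this conditionally on $\mathcal F_r$, with $\xi=Y-\E[Y|\mathcal F_r]$
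and $\zeta=P_rY=P_r\xi$. Since $\zeta$ is independent of $\mathcal F_r$, its
conditional second moment matrix is deterministic, and it is at most
$\E\,\xi\otimes\xi$. By \eqref{eq:BL}, we may take $a^2=(1-r)/r$. Taking
expectations in \eqref{eq:cov} and using (F3), we get
\[
(1-r)^4\Var A_r=\Var\bigl(\Cov(Y|\mathcal F_r)\bigr)
\le\frac{4(1-r)}r\|\Pi_r\|^2.
\]
Consequently,
\begin{equation}\label{eq:Dlower}
\mathcal D\ge\frac14\int_0^1t(1-t)\Var A_t\,dt.
\end{equation}

By (F2), the vector $Z_t/\sqrt t$ is isotropic and log-concave, and
$\E\,Y\otimes Z_t=tI$. Hence (F3) gives $\E\,v_t\otimes Z_t=0$ and $\E v_t=0$.
Let $j(t)=\|v_t\|^2$ and $\bar A_t=\E A_t$. Applying \eqref{eq:KLS} to each
component of $z\mapsto b_t(z)-\bar A_tz$, we find
\[
j(t)+t|\bar A_t|^2=\|v_t-\bar A_tZ_t\|^2\le\kappa t\Var A_t.
\]
Since $j'(t)=\|A_t\|^2=|\bar A_t|^2+\Var A_t$, it follows that
$(tj)'\le(\kappa+1)t\Var A_t$. Inserting this into \eqref{eq:Dlower} and using
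Fubini's theorem, we obtain
\[
4(\kappa+1)\mathcal D\ge\int_0^1(1-t)(tj)'\,dt=\int_0^1tj(t)\,dt
\ge\frac12\int_0^1j(t)\,dt=H(Y).
\]
The last inequality holds because $j$ is nondecreasing.
\end{proof}

The two lemmas have the following geometric consequence.

\begin{proposition}\label{prop:reverse}
Let $K$ be in polar isotropic position with $R(K)=1$, and let
$s_0=\eta/(2\ell_0)$. Then
\[
w_n\bigl((1-s)K+sB^n\bigr)\le1\ \ \text{for }0\le s\le s_0,
\]
with equality if and only if $K=B^n$.
\end{proposition}

\begin{proof}
By \eqref{eq:moments}, the vector $X_{K^\circ}$ is centered with covariance
$\ell^2I$ for some $\ell>0$, and the slicing theorem gives $\ell\le\ell_0$.
Take $L=K^\circ/\ell$, so that $Y$ is isotropic. By \eqref{eq:entropy},
$H(Y)=n\log\ell$. Thus $\ell\ge1$, and $\ell=1$ only if $Y$ is Gaussian, that
is, $K=B^n$.

Let $Q\in\mathcal K_o^n$ be arbitrary. Lemmas~\ref{lem:remainder} and
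\ref{lem:fraction} give
\[
\|X-Y\|^2\le2H(X)+2(1-\eta)H(Y).
\]
By \eqref{eq:entropy} and $\E|Y|^2=n$, this means that
\[
\E\,X\cdot Y\ge n+\log w_n(Q)-(1-\eta)n\log\ell.
\]
On the other hand, $\E\,X\cdot Y\le\E\,r_Q(X)h_Q(Y)\le\sqrt n\,\|h_Q(Y)\|$. If
$Q$ is dilated so that $\|h_Q(Y)\|=\sqrt n$, we get
$w_n(Q)\le\ell^{(1-\eta)n}$. By homogeneity, every $Q\in\mathcal K_o^n$
satisfies
\[
w_n(Q)^{1/n}\le\ell^{1-\eta}\,\frac{\|h_Q(Y)\|}{\sqrt n}.
\]
Now take $Q=(1-s)K+sB^n$. Since $h_K=r_L/\ell$, we have
$\|h_K(Y)\|=\sqrt n/\ell$, while $\|h_{B^n}(Y)\|=\sqrt n$. The triangle
inequality and $\ell-1\le\ell_0\log\ell$ give
\[
w_n(Q)^{1/n}\le\ell^{-\eta}\bigl(1+s(\ell-1)\bigr)
\le\ell^{-\eta+s\ell_0}\le\ell^{-\eta/2}.
\]
The right-hand side is less than $1$ unless $K=B^n$.
\end{proof}

\begin{proof}[Proof of (i) in Theorem \ref{thm:main}]
Dilate $K$ so that $R=1$, and apply Proposition~\ref{prop:reverse} with
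$s=t/(1+t)$. Any $c\le s_0$ will do.
\end{proof}

\section{Proof of (\textnormal{ii}) in Theorem \ref{thm:main}}\label{sec:ii}

By \eqref{eq:Steiner}, Proposition~\ref{prop:reverse} bounds a binomial average
of the numbers $w_k(K)$. The indices close to $n$ have exponentially small
weight in this average. We first show that their deficit is at most
polynomially larger than the excess of $w_1$.

\begin{lemma}\label{lem:poly}
Let $K$ be a convex body with $w_2(K)\ge1$ and $w_1(K)=1+\varepsilon$, where
$0\le\varepsilon\le1/(288n^2)$. Then
\[
w_n(K)\ge1-10^5n^5\varepsilon.
\]
If $\varepsilon=0$, then $K$ is a translate of $B^n$.
\end{lemma}

\begin{proof}
Move the Steiner point of $K$ to the origin. Then $h=h_K$ has no spherical
harmonic of degree one, so
$\avg{h^2}-\avg h^2\le\frac1{2n}\avg{|\nabla_{\Sph}h|^2}$. By \eqref{eq:w12},
\[
3\varepsilon\ge w_1^2-w_2
\ge\Bigl(\frac1{n-1}-\frac1{2n}\Bigr)\avg{|\nabla_{\Sph}h|^2}
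\ge\frac1{2n}\avg{|\nabla_{\Sph}h|^2}.
\]
Hence $\avg{(h-1)^2}\le4\varepsilon$, which proves the last assertion. The full
gradient $\nabla h(u)=hu+\nabla_{\Sph}h$ satisfies
\begin{equation}\label{eq:H1}
\avg{|\nabla h(u)-u|^2}\le6n\varepsilon+4\varepsilon\le8n\varepsilon.
\end{equation}
For a unit vector $e$, we have
$\avg{(u\cdot e)_+}\ge(2\pi n)^{-1/2}\ge1/(3\sqrt n)$. Since $0$ and
$\nabla h(u)$ lie in $K$,
\[
h(e)\ge\avg{(\nabla h\cdot e)_+}\ge\frac1{3\sqrt n}-\sqrt{8n\varepsilon}
\ge\frac1{6\sqrt n}.
\]
For $x\in K$, we also have $2\ge\avg h\ge\avg{(x\cdot u)_+}\ge|x|/(3\sqrt n)$.
Thus $(6\sqrt n)^{-1}B^n\subset K\subset6\sqrt n\,B^n$.

The convex functions $\varphi=h^2/2$ and $\psi=r_K^2/2$ are Legendre conjugate.
Therefore
\[
g(y)=\varphi(y)+\psi(y)-|y|^2
\]
is nonnegative and homogeneous of degree two. Let $y$ be a point of
differentiability of $\varphi$ and $\psi$, and put $z=\nabla\psi(y)$. Then
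$|z|\le36n|y|$, $\varphi(z)+\psi(y)=y\cdot z$, and $y$ is a subgradient of
$\varphi$ at $z$. From $\varphi(y)\le\varphi(z)+\nabla\varphi(y)\cdot(y-z)$, we
get
\begin{equation}\label{eq:gupper}
g(y)\le(\nabla\varphi(y)-y)\cdot(y-z).
\end{equation}
Adding the subgradient inequalities for $\psi$ at $y$ and for $\varphi$ at $z$
gives $g(x)\ge(x-y)\cdot(z-x)$ for all $x$. With $\tau=1/(36n^2)$ and
$Ty=(1-\tau)y+\tau z$, this yields
\[
g(Ty)\ge\tau(1-\tau)|y-z|^2.
\]
We have $|Ty|\le(1+1/n)|y|$, and monotonicity of $\nabla\psi$ gives
$|Ty-Ty'|\ge(1-\tau)|y-y'|$. Hence
\[
\int_{B^n}|y-z|^2\,dy
\le\frac1{\tau(1-\tau)^{n+1}}\int_{(1+1/n)B^n}g
=\frac{(1+1/n)^{n+2}}{\tau(1-\tau)^{n+1}}\int_{B^n}g
\le216n^2\int_{B^n}g.
\]
Together with \eqref{eq:gupper}, the Cauchy-Schwarz inequality and homogeneity,
this gives
\[
\avg g\le216n^2\avg{|\nabla\varphi(u)-u|^2}.
\]
On the sphere, $\nabla\varphi-u=h(\nabla h-u)+(h-1)u$ and
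$|h-1|\le|\nabla h-u|$, so $|\nabla\varphi-u|\le7\sqrt n\,|\nabla h-u|$. By
\eqref{eq:H1}, it follows that $\avg g\le10^5n^4\varepsilon$. Finally,
$\avg{r_K^2}=2+2\avg g-\avg{h^2}\le1+2\avg g$, and convexity of
$x\mapsto x^{-n/2}$ gives
\[
w_n(K)=\avg{r_K^{-n}}\ge1-\frac n2\bigl(\avg{r_K^2}-1\bigr)\ge1-n\avg g.
\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:coefficient}
For each $s\in(0,1/2]$ there is $n_0(s)$ with the following property. If
$n\ge n_0(s)$, if $w_n((1-s)K+sB^n)\le1$, and if $w_d(K)\ge1$ for some
$d\ge(1-s/2)n$, then $K$ is a translate of $B^n$.
\end{proposition}

\begin{proof}
Put $a=\log w_1$ and $\delta=(1-w_n)_+\le1$. Since $\log w_k$ is concave in
$k$, with $w_0=1$ and $w_d\ge1$, we have $a\ge0$ and
\[
w_k-1\ge\log w_k\ge\frac{d-k}{d-1}\,a\ge\frac an\quad(1\le k<d),
\qquad w_k-1\ge-\delta\quad(d\le k\le n).
\]
Let $\beta_k=\binom nk(1-s)^ks^{n-k}$. Hoeffding's inequality gives
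$\sum_{k\ge d}\beta_k\le e^{-ns^2/2}$, and so $\sum_{1\le k<d}\beta_k\ge1/2$
for large $n$. By \eqref{eq:Steiner},
\[
0\ge\sum_{k=0}^n\beta_k(w_k-1)\ge\frac a{2n}-e^{-ns^2/2}\delta.
\]
For large $n$, this forces $a\le1$, and $\varepsilon=w_1-1$ satisfies
\[
\varepsilon\le2a\le4ne^{-ns^2/2}\delta\le\frac1{288n^2}.
\]
As $w_2\ge1$, Lemma~\ref{lem:poly} gives $\delta\le10^5n^5\varepsilon$. Hence
$\varepsilon\le4\cdot10^5n^6e^{-ns^2/2}\varepsilon$, and $\varepsilon=0$ if $n$
is large. The last assertion of Lemma~\ref{lem:poly} completes the proof.
\end{proof}

The passage to capacity uses the method of parallel bodies, which goes back to
Szeg\H{o}; see \cite{PS}.

\begin{lemma}\label{lem:capacity}
Let $1\le p<n$, and write $n-p=k+\vartheta$ with $k$ an integer and
$0\le\vartheta<1$. Every convex body satisfies
\[
C_p(K)\le C_p(B^n)\,w_k(K)^{1-\vartheta}w_{k+1}(K)^{\vartheta}.
\]
\end{lemma}

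\begin{proof}
For $p=1$ this is an identity, so let $p>1$. Put $b=w_{k+1}/w_k$. By
log-concavity, $w_i\le w_kb^{i-k}$ for every $i$. Then \eqref{eq:Steiner} gives
\[
S(K+tB^n)\le w_kb^{-k}\,S\bigl((b+t)B^n\bigr),\qquad t\ge0.
\]
Let $F(t)=(1+t/b)^{-(n-p)/(p-1)}$, so that $F(\operatorname{dist}(x,bB^n))$ is
the capacitary potential of $bB^n$. After truncation and mollification,
$F(\operatorname{dist}(x,K))$ is admissible for $C_p(K)$. The coarea formula
yields
\[
C_p(K)\le\int_0^\infty|F'(t)|^pS(K+tB^n)\,dt
\le w_kb^{-k}C_p(bB^n)=w_kb^{\vartheta}C_p(B^n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii) in Theorem \ref{thm:main}]
Let $n_0=n_0(s_0)$, and fix $c=\min\{s_0/4,1/n_0\}$. Balls give equality, so
assume that $R=1$ and $K\ne B^n$. If $n<n_0$, then $cn<1$, and the only claim
is $w_n(K)<1$. This is Proposition~\ref{prop:reverse} with $s=0$. If
$n\ge n_0$, then Propositions~\ref{prop:reverse} and \ref{prop:coefficient}
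give
\[
w_k(K)<1\ \ \text{for all }k\ge(1-2c)n.
\]
For $1\le p\le cn$, the integer part of $n-p$ is at least $n-2p\ge(1-2c)n$.
Hence Lemma~\ref{lem:capacity} gives $C_p(K)<C_p(B^n)$.
\end{proof}

\section{Proof of (\textnormal{iii}) in Theorem \ref{thm:main}}\label{sec:iii}

For a convex body $L$ in a $k$-dimensional Euclidean space, put
\[
\Delta_j(L)=\int_{L^k}|\det(y_1,\dots,y_k)|^j\,dy_1\cdots dy_k.
\]
For $L\in\mathcal K_o^n$, the linear Blaschke-Petkantschin formula
\cite[Theorem~7.2.1]{SW} states that
\begin{equation}\label{eq:BP}
\Bigl(\frac{V(L)}{\omega_n}\Bigr)^k
=\int_{G_{n,k}}\frac{\Delta_{n-k}(L\cap E)}{\Delta_{n-k}(B^k)}\,dE.
\end{equation}
In codimensions one and two, the integrand can be bounded pointwise.

\begin{lemma}\label{lem:simplex}
Let $k\ge2$ and $j\in\{1,2\}$. Every origin-symmetric convex body
$Q\subset\R^k$ satisfies
\[
\frac{\Delta_j(Q^\circ)}{\Delta_j(B^k)}
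\le\Bigl(\frac{V_k(Q)}{\omega_k}\Bigr)^{-(k+j)},
\]
with equality only if $Q$ is an ellipsoid.
\end{lemma}

\begin{proof}
The inequality is $GL(k)$ invariant. With $m=\int_{B^k}x_1^2\,dx$, we may thus
assume that $V_k(Q)=\omega_k$ and $\int_Qx\otimes x\,dx=\alpha mI$. The ball
uniquely minimizes $\int_Q|x|^2\,dx$ for given volume, so $\alpha\ge1$, with
equality only if $Q=B^k$. We claim that
\begin{equation}\label{eq:BPS}
\int_{Q^\circ}y\otimes y\,dy\le\frac m\alpha\,I.
\end{equation}
This is the inequality of \cite{BPS}. For completeness, we derive it from
\eqref{eq:Lehec}.

Fix a unit vector $e$. Put $f(y)=h_Q(e+y)^{-k-2}$ for $y\in e^\perp$, let
$z\in e^\perp$ be the point associated with $f$ in \eqref{eq:Lehec}, and put
$\xi=e+z$. For $x\in e^\perp$, let $\tilde x=x+(1-x\cdot z)e$ and
$g(x)=r_Q(\tilde x)^{-k-2}$. Since
$r_Q(\tilde x)h_Q(\xi+y)\ge\tilde x\cdot(\xi+y)=1+x\cdot y$, we have
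\[
f(z+y)g(x)\le(1+x\cdot y)^{-k-2}\ \ \text{whenever }x\cdot y\ge0.
\]
The maps $(t,y)\mapsto t(e+y)$ and $(t,x)\mapsto t\tilde x$ both have Jacobian
$|t|^{k-1}$, and $\tilde x\cdot\xi=1$. Hence
\[
\int_{Q^\circ}(y\cdot e)^2\,dy=\frac2{k+2}\int_{e^\perp}f,\qquad
\int_Q(x\cdot\xi)^2\,dx=\frac2{k+2}\int_{e^\perp}g.
\]
In the same way, $m=\frac2{k+2}\int_{e^\perp}(1+|x|^2)^{-(k+2)/2}\,dx$. Thus
\eqref{eq:Lehec} gives $\alpha m|\xi|^2\int_{Q^\circ}(y\cdot e)^2\,dy\le m^2$.
Since $|\xi|\ge1$, this proves \eqref{eq:BPS}.

For $j=2$, we conclude that
\[
\Delta_2(Q^\circ)=k!\det\int_{Q^\circ}y\otimes y\,dy
\le\alpha^{-k}\Delta_2(B^k).
\]
For $j=1$, consider the zonoid with support function
$u\mapsto\int_{Q^\circ}|u\cdot y|\,dy$. Its volume is
$2^k\Delta_1(Q^\circ)/k!$, its mean width is a fixed multiple of
$\langle h_Q^{-k-1}\rangle$, and it is a ball when $Q=B^k$. Taking traces in
\eqref{eq:BPS} gives $\langle h_Q^{-k-2}\rangle\le1/\alpha$. By the
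inequalities of Urysohn and H\"older,
\[
\frac{\Delta_1(Q^\circ)}{\Delta_1(B^k)}\le\bigl\langle h_Q^{-k-1}\bigr\rangle^k
\le\alpha^{-\frac{k(k+1)}{k+2}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (iii) in Theorem \ref{thm:main}]
Let $D=(K-K)/2$. By definition and convexity of $x\mapsto x^{-n}$,
\[
I_1(K)^{-n}=\avg{h_D^{-n}}=\frac{V(D^\circ)}{\omega_n}
\le\avg{h_K^{-n}}=R^{-n}.
\]
If $n-k\le cn$, then Jensen's inequality and part (ii) give
\[
I_k(K)\le w_k(K)^{1/k}\le R\le I_1(K),
\]
and the middle inequality is strict unless $K$ is a ball.

Now let $n-k\in\{1,2\}$. The polar of $D|E$ within $E$ is $D^\circ\cap E$, and
$V_k(D|E)\ge V_k(K|E)$ by the Brunn-Minkowski inequality. Hence \eqref{eq:BP}
and Lemma~\ref{lem:simplex} give
\[
I_1(K)^{-nk}=\Bigl(\frac{V(D^\circ)}{\omega_n}\Bigr)^k
\le\int_{G_{n,k}}\Bigl(\frac{V_k(D|E)}{\omega_k}\Bigr)^{-n}dE
\le I_k(K)^{-nk}.
\]
Suppose that equality holds. By continuity, every $D|E$ is an ellipsoid and
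every $K|E$ is a translate of $D|E$. Since $k\ge2$, the norm $h_D$ satisfies
the parallelogram law, and $h_K-h_D$ is linear. Thus $K$ is an ellipsoid, and
its position forces it to be a ball. This completes the proof of
Theorem~\ref{thm:main}.
\end{proof}

\section*{Appendix: The restriction on $k$ is necessary}

A perturbation of the ball by a spherical harmonic, of the kind used in
\cite{CLXX,FZ}, shows that the range of $k$ in part (ii) is optimal up to the
value of $c$.

\begin{proposition}
For $1\le k\le n/3$, there is a smooth origin-symmetric convex body $K$ in
polar isotropic position with $w_k(K)>R(K)^k$.
\end{proposition}

\begin{proof}
The function $Y_4(u)=\sum_iu_i^4-3/(n+2)$ is a spherical harmonic of degree
four, with eigenvalue $4(n+2)$. For small $\varepsilon\ne0$, the function
$1+\varepsilon Y_4$ is the support function of a smooth convex body $K$. This
body has the symmetries of the cube, so it is in polar isotropic position. Put
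$q=\varepsilon^2\avg{Y_4^2}$. Multilinearity of mixed volumes and
\eqref{eq:w12} give
\[
w_k(K)=1+\binom k2\Bigl(1-\frac{4(n+2)}{n-1}\Bigr)q+O(\varepsilon^3).
\]
Since $R(K)=\avg{(1+\varepsilon Y_4)^{-n}}^{-1/n}
=1-\frac{n+1}2q+O(\varepsilon^3)$, we obtain
\[
w_k(K)^{1/k}-R(K)=\frac{n^2-1-3(k-1)(n+3)}{2(n-1)}\,q+O(\varepsilon^3).
\]
For $k\le n/3$, the numerator is at least $8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} K. Ball, \emph{Volume ratios and a reverse isoperimetric
inequality}, J. London Math. Soc. (2) \textbf{44} (1991), 351--359.

\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec, \emph{Presenting a proof of
the Kannan-Lov\'asz-Simonovits conjecture}, arXiv:2610.05474.

\bibitem{BPS} K. J. B\"or\"oczky, K. Patsalos and C. Saroglou, \emph{On Ball's
conjectured Santal\'o type inequality}, preprint, 2026.

\bibitem{CLXX} S. Chen, Y. Li, D. Xi and Z.-F. Xu, \emph{On the monotonicity of
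affine quermassintegrals}, preprint, 2026.

\bibitem{CFM} T. Courtade, M. Fathi and D. Mikulincer, \emph{Stochastic proof
of the sharp symmetrized Talagrand inequality}, C. R. Math. Acad. Sci. Paris
\textbf{362} (2024).

\bibitem{EM} R. Eldan and D. Mikulincer, \emph{Stability of the Shannon-Stam
inequality via the F\"ollmer process}, Probab. Theory Related Fields
\textbf{177} (2020), 891--922.

\bibitem{Fathi} M. Fathi, \emph{A sharp symmetrized form of Talagrand's
transport-entropy inequality for the Gaussian measure}, Electron. Commun.
Probab. \textbf{23} (2018).

\bibitem{FZ} Y. Feng and D. Zhang, \emph{$L_p$-integral affine surface
area-variational capacity inequalities}, arXiv:2610.13957.

\bibitem{Grinberg} E. Grinberg, \emph{Isoperimetric inequalities and identities
for $k$-dimensional cross-sections of convex bodies}, Math. Ann. \textbf{291}
(1991), 75--86.

\bibitem{Klartag} B. Klartag, \emph{Logarithmic bounds for isoperimetry and
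slices of convex sets}, Ars Inven. Anal. (2023).

\bibitem{KL} B. Klartag and J. Lehec, \emph{Affirmative resolution of
Bourgain's slicing problem using Guan's bound}, Geom. Funct. Anal. \textbf{35}
(2025).

\bibitem{Lehec09} J. Lehec, \emph{Partitions and functional Santal\'o
inequalities}, Arch. Math. (Basel) \textbf{92} (2009), 89--94.

\bibitem{Lehec13} J. Lehec, \emph{Representation formula for the entropy and
functional inequalities}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{49}
(2013), 885--899.

\bibitem{LXZ} M. Ludwig, J. Xiao and G. Zhang, \emph{Sharp convex
Lorentz-Sobolev inequalities}, Math. Ann. \textbf{350} (2011), 169--197.

\bibitem{Lutwak} E. Lutwak, \emph{Inequalities for Hadwiger's harmonic
quermassintegrals}, Math. Ann. \textbf{280} (1988), 165--175.

\bibitem{Mazya} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.

\bibitem{Mikulincer} D. Mikulincer, \emph{Stability of Talagrand's Gaussian
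transport-entropy inequality via the F\"ollmer process}, Israel J. Math.
\textbf{242} (2021), 215--241.

\bibitem{MY} E. Milman and A. Yehudayoff, \emph{Sharp isoperimetric
inequalities for affine quermassintegrals}, J. Amer. Math. Soc. \textbf{36}
(2023), 1061--1101.

\bibitem{Milman} V. Milman, \emph{In\'egalit\'e de Brunn-Minkowski inverse et
applications \`a la th\'eorie locale des espaces norm\'es}, C. R. Acad. Sci.
Paris S\'er. I Math. \textbf{302} (1986), 25--28.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in
Mathematical Physics}, Princeton University Press, 1951.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn-Minkowski
Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{SW} R. Schneider and W. Weil, \emph{Stochastic and Integral Geometry},
Springer, 2008.

\end{thebibliography}

\end{document}
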